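\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[english, algosection, algoruled, noline]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\un{\mathbf{1}}
\def\kk{\mathbb{K}}
\def\RR{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Oc{\mathcal{O}}
\def\<{\langle}
\def\>{\rangle}
\def\rank{\operatorname{rank}}
\def\im{\operatorname{im}}
\def\Sym{\operatorname{Sym}}

\title{Quasi-Flat Extensions, Moment Matrices and Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flat extension criterion of Bernardi, Brachat, Comon and Mourrain applies when a quasi-Hankel matrix keeps its rank $r$ after its index sets are enlarged by their borders. We treat an arbitrary increase of the rank, from $r$ to $r+k$. Commuting multiplication matrices of size at most $r+k$ always exist once at most $k(2k+1)$ variables are discarded, and the quadratic order is optimal. Under an explicit open condition no variable is discarded. For symmetric tensors we obtain a loss of at most $c\le k$ variables, where $c$ is the corank of a multiplication map, and this is optimal for every $c$. We also show that a positive semidefinite moment matrix is a sum of point masses and of a remainder whose rank is bounded in terms of $k$ and the degree only.
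\end{abstract}

\maketitle

\section{Introduction}

Writing a tensor as a short sum of decomposable tensors is a basic task in signal processing, data analysis and algebraic complexity. In algebraic terms, a tensor
$$T\in S^{\delta_1}(\kk^{n_1+1})\otimes\cdots\otimes S^{\delta_s}(\kk^{n_s+1})$$
is a linear form on the polynomials of multidegree at most $\delta$, and a decomposition expresses this form by evaluations at points. The moment method looks for the points in two steps. It first extends the form to all polynomials, with a Hankel operator of small rank. It then computes eigenvectors of the resulting multiplication matrices. The least rank that can be reached in the first step is the cactus rank of $T$. This paper is about the first step.

For binary forms the method is due to Sylvester. In several variables it rests on \emph{flat extension} theorems. Let $B,B'$ be sets of monomials, and let $B^+,B'^+$ be obtained by adding their products with the variables. Suppose that a linear form $\Lambda$ has Hankel matrices of ranks
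\begin{equation}\label{eq:defect}
\rank H_\Lambda^{B',B}=r,\qquad \rank H_\Lambda^{B'^+,B^+}=r+k .
\end{equation}
Curto and Fialkow \cite{CF} proved that $\Lambda$ has an extension of rank $r$ if $k=0$ and $B=B'$ consists of all monomials up to some degree. Laurent and Mourrain \cite{LM} allowed any set $B=B'$ connected to $1$, and their theorem underlies the algorithm of \cite{BCMT} for symmetric tensors. Bernardi, Brachat, Comon and Mourrain \cite[Th.~3.3]{BBCM} allowed two different sets, in order to decompose general multihomogeneous tensors. A version for vector spaces is given in \cite[Th.~4.2]{M}, and the choice of $B$ is refined in \cite{BT,BJR}. All these criteria concern the case $k=0$.

Less is known for $k>0$. Curto, El Kouraimi, Idrissi and Zerouali \cite{CEIZ} call such moment data \emph{$k$-quasi-flat}, and treat representing measures for $k=1$ in two variables. Ranks that are small compared with the degree are studied in \cite{BB,Bl}. For tensors with generic components, there are efficient algorithms beyond the flat range \cite{KMW,SLK,KY}. Koiran \cite{Ko} gives a condition under which a commuting extension of given matrices, in the sense of \cite{DST}, is unique and can be computed if it exists. Our concern is to deduce existence from the ranks \eqref{eq:defect}.

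The main contribution of this paper is an extension theorem for every $k$, with no further hypothesis. There is always a space $L$ of linear forms, of codimension at most $k(2k+1)$, for which $\Lambda$ has commuting multiplication matrices of size at most $r+k$ (Theorem \ref{th:main}). The bound is independent of $r$, of the degrees and of the number of variables. For $k=0$ we recover the criterion of \cite{BBCM}. If two explicit linear maps are surjective, nothing is lost and $\Lambda$ has a unique extension of rank $r+k$ (Theorem \ref{th:type}).

It is natural to hope for a loss which is linear in $k$. In this generality that is false: codimension $k^2/16$ can be necessary (Proposition \ref{prop:quad}). It is true for the cactus rank of symmetric tensors. If $T$ has catalecticant rank $\rho$ in degree $a$, and multiplication by a general linear form has a cokernel of dimension $c$ in degree $a$ of its apolar algebra, then $T$ has cactus rank at most $\rho$ modulo $c$ linear forms (Theorem \ref{th:sym}). Here $c\le k$, and $c-1$ linear forms do not always suffice (Proposition \ref{prop:sharp}). Finally, for positive real moment matrices we discard no variable, and show that all but a bounded part of the rank comes from point masses (Theorem \ref{th:pos}).

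Two classical ideas are used. The first comes from differential geometry. Thomas \cite{Th} and Allendoerfer \cite{Al} showed that the Gauss equations imply the Codazzi and Ricci equations when the type number is at least four. Proposition \ref{prop:type} is an algebraic counterpart of their argument, and we borrow their terminology. The second is the study of an element of maximal rank in a space of matrices \cite{Fl,FLR}. Our use of it in Theorem \ref{th:sym} was suggested by the linear version of Kneser's addition theorem \cite{HLX}.

Sec.~2 sets up the notation and states the problem. Sec.~3 gives the algorithm and the extension theorems. Sec.~4 contains the examples which show that the bounds are sharp, and the application to positive moment matrices.

\section{Duality, moment matrices and quasi-flatness}

\subsection{Notation and preliminaries}

Let $\kk$ be an infinite field, $R=\kk[x_1,\ldots,x_n]$ and $E=\<x_1,\ldots,x_n\>$. For subspaces $V,V'\subset R$, we write $V'V$ for the span of the products. For a subspace $L\subset E$, let $\kk[L]$ be the subalgebra that it generates, and put
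$$V^L=V+LV,\qquad V^+=V^E .$$
We say that $V$ is \emph{connected to $1$ in $\kk[L]$} if there is a chain $\kk=V_0\subset\cdots\subset V_p=V$ with $V_{i+1}\subset V_i^L$. We omit the algebra when $L=E$. The span of a set of monomials connected to $1$ in the sense of \cite{BBCM} has this property.

A linear form $\Lambda$ on $V'V$ defines the Hankel form $H_\Lambda^{V',V}:(v',v)\mapsto\Lambda(v'v)$. If $\tilde\Lambda$ is defined on a whole polynomial ring, the kernel of its Hankel form is an ideal. We denote the quotient by $\Ac_{\tilde\Lambda}$ and call its dimension the \emph{rank} of $\tilde\Lambda$. Evaluation at a point $\zeta$ is denoted by $\un_\zeta$.

Split the variables into $s$ groups, so that $E=E_1\oplus\cdots\oplus E_s$. Let $R_\delta$ be the space of polynomials of degree at most $\delta_j$ in the $j$-th group. After dehomogenization, a partially symmetric tensor $T$ is an element $T^*\in R_\delta^*$. Its \emph{cactus rank} is the least rank of an extension of $T^*$ to $R$, over all choices of coordinates; see \cite{BBM} for the comparison with the definition by schemes. Given subspaces $L_j\subset E_j$, the \emph{restriction} of $T$ is the tensor given by $T^*$ on $R_\delta\cap\kk[L_1\oplus\cdots\oplus L_s]$.

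\subsection{Multiplication tables}

Fix finite dimensional subspaces $V,V'\subset R$ and a linear form $\Lambda$ on $V'^+V^+$. Put
$$r=\rank H_\Lambda^{V',V},\qquad r+k=\rank H_\Lambda^{V'^+,V^+}.$$
We call $k$ the \emph{defect} of $\Lambda$. We do not assume that $H_\Lambda^{V',V}$ is invertible.

\begin{definition}
A \emph{table along $L\subset E$} consists of a finite dimensional space $A$ and linear maps $\pi:V^L\to A$, $\pi':V'^L\to A^*$ such that
\begin{equation}\label{eq:table}
\<\pi'(zv'),\pi(wv)\>=\<\pi'(wv'),\pi(zv)\>
\end{equation}
for all $z,w\in\kk\oplus L$, $v\in V$, $v'\in V'$. It \emph{represents} $\Lambda$ if $\<\pi'(p'),\pi(p)\>=\Lambda(p'p)$ for all $p\in V^L$, $p'\in V'^L$.

A \emph{completion} of the table is a family of commuting operators $M_z$ on $A$, linear in $z\in L$, such that
\begin{equation}\label{eq:completion}
M_z\pi(v)=\pi(zv),\qquad M_z^t\pi'(v')=\pi'(zv')\qquad(v\in V,\ v'\in V').
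\end{equation}
A \emph{realization of $\Lambda$ along $L$} is a table which represents $\Lambda$, together with a completion. Its \emph{size} is $\dim A$.
\end{definition}

The quotient $A$ of $V^+$ by the kernel of $H_\Lambda^{V'^+,V^+}$ gives a table along $E$ which represents $\Lambda$ and has dimension $r+k$. We call it the \emph{canonical table}. Up to isomorphism, it is the only table along $E$ representing $\Lambda$ in which $\pi$ and $\pi'$ are onto.

\begin{proposition}\label{prop:real}
\begin{enumerate}
\item An extension $\tilde\Lambda\in R^*$ of $\Lambda$ of rank $\rho$ gives a realization along $E$ of size $\rho$.
\item Take a realization along $L$ of size $\rho$, and subspaces $W\subset V$, $W'\subset V'$ connected to $1$ in $\kk[L]$. Then
\begin{equation}\label{eq:ext}
\tilde\Lambda(p)=\<\pi'(1),p(M)\pi(1)\>
\end{equation}
defines a form on $\kk[L]$, of rank at most $\rho$, which agrees with $\Lambda$ on $W'^LW^L$.
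\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take $A=\Ac_{\tilde\Lambda}$ with its multiplication operators, and identify $A^*$ with $A$ by the Hankel form.

For (2), induction along the chain of $W$ gives $\pi(p)=p(M)\pi(1)$ for $p\in W^L$. Likewise $\pi'(p')=p'(M)^t\pi'(1)$ for $p'\in W'^L$. Hence $\tilde\Lambda(p'p)=\Lambda(p'p)$. The Hankel form of $\tilde\Lambda$ factors through $A$, so its rank is at most $\rho$.
\end{proof}

The question that we study can now be stated as follows.

\smallskip
\par\textbf{Quasi-flat extension problem.} {\em Given $\Lambda$ of defect $k$, find a subspace $L\subset E$ of small codimension and a realization of $\Lambda$ along $L$ of size at most $r+k$.}
\smallskip

For a table along $L$, put $F=A/\pi(V)$ and $F'=A^*/\pi'(V')$. For $z\in L$, let $Q_z:V\to F$ send $v$ to the class of $\pi(zv)$. Define $Q'_z:V'\to F'$ in the same way.

\begin{definition}
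The table has \emph{type at least $t$} if there are $z_1,\ldots,z_t\in L$ for which the maps
\begin{equation}\label{eq:type}
(Q_{z_1},\ldots,Q_{z_t}):V\to F^t,\qquad (Q'_{z_1},\ldots,Q'_{z_t}):V'\to F'^t
\end{equation}
are onto. The type of $\Lambda$ is that of its canonical table.
\end{definition}

Surjectivity is an open condition, so the two maps can be tested separately, at general $z_i$. If $k=0$, the canonical table has $F=F'=0$ and the condition holds for every $t$.

\subsection{Spaces of linear maps}

The following lemma is classical \cite{Fl,FLR}. We include the proof because we need its second order part in a specific form.

\begin{lemma}\label{lem:reg}
Let $f$ have maximal rank in a vector space $\mathcal S$ of linear maps between two finite dimensional spaces. Let $\kappa\in\ker f$ and $g,g'\in\mathcal S$.
\begin{enumerate}
\item We have $g(\kappa)\in\im f$.
\item If $g(\kappa)=f(q)$ and $g'(\kappa)=f(q')$, then $g(q')+g'(q)\in\im f$.
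\end{enumerate}
\end{lemma}
\begin{proof}
Split the source as $P_1\oplus\ker f$ and the target as $\im f\oplus A_2$. Write the maps in blocks, so that the only nonzero block $f_{11}$ of $f$ is invertible. Since $\kk$ is infinite, $f+\epsilon g$ has the same rank as $f$ over $\kk(\epsilon)$. Its Schur complement
$$\epsilon g_{22}-\epsilon^2g_{21}(f_{11}+\epsilon g_{11})^{-1}g_{12}$$
therefore vanishes. Thus $g_{22}=0$, which is (1), and $g_{21}f_{11}^{-1}g_{12}=0$. Applying the last identity to $g$, $g'$ and $g+g'$ gives
$$g_{21}f_{11}^{-1}g'_{12}\kappa+g'_{21}f_{11}^{-1}g_{12}\kappa=0 .$$
The left side is the component of $g(q')+g'(q)$ in $A_2$.
\end{proof}

\section{Algorithm}

Algorithm \ref{algo} shrinks the canonical table until its type is at least $4$, and then completes it by solving a linear system. We justify the completion step first, and then bound the number of discarded variables. A different construction, for symmetric tensors, is given at the end of the section.

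\begin{algorithm}[ht]\caption{\textsc{Quasi-flat extension}}\label{algo}
\KwIn{a linear form $\Lambda$ on $V'^+V^+$.}
\KwOut{a subspace $L\subset E$ and a realization of $\Lambda$ along $L$.}
Start with $L=E$ and the canonical table.
\begin{enumerate}
\item Choose general $z_1,\ldots,z_4\in L$. If both maps \eqref{eq:type} are onto, go to step 4.
\item Exchanging the two sides if needed, find $\varphi_1,\ldots,\varphi_4\in F^*$, not all zero, with $\sum_i\varphi_iQ_{z_i}=0$. Let $\varphi$ be a nonzero $\varphi_i$.
\item Replace $L$ by $\{z\in L:\varphi Q_z=0\}$, and $A$ by the kernel of $\varphi$ on $A$. Go to step 1.
\item Solve the linear equations \eqref{eq:completion} and $M_z\pi(wv)=M_w\pi(zv)$, for $z,w\in L$ and $v\in V$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:type}
A table of type at least $4$ has a unique completion. It is the unique solution of the equations in step 4.
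\end{proposition}
\begin{proof}
Suppose first that $F=F'=0$. By \eqref{eq:table} with $w=1$, the conditions \eqref{eq:completion} define unique operators $M_z$. By \eqref{eq:table} again, they commute.

Otherwise $\dim L\ge4$. Choose a general basis $z_1,z_2,\ldots$ of $L$, so that the maps \eqref{eq:type} are onto for any four of its elements. Write $Q_i,Q'_i$ for $Q_{z_i},Q'_{z_i}$. We may thus prescribe freely any four of the values $Q_iv$, and any four of the values $Q'_iv'$.

\emph{Step 1: operators satisfying \eqref{eq:completion}.} Let $\pi(v)=0$ and put $a_i=\pi(z_iv)$. By \eqref{eq:table}, $a_i$ annihilates $\pi'(V')$, and $\<Q'_jv',a_i\>=\<Q'_iv',a_j\>$. Taking $Q'_iv'=0$ and $Q'_jv'$ arbitrary gives $a_i=0$. The same holds for $\pi'$. So \eqref{eq:completion} prescribes the bilinear form $\<a',M_ia\>$ unambiguously on $A^*\times\pi(V)$ and on $\pi'(V')\times A$. The two prescriptions agree on the intersection by \eqref{eq:table}. We choose any common extension $M_i$. We remain free to add to it a bilinear form on $F'\times F$.

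Put $\Omega_{ij}(a',a)=\<a',(M_iM_j-M_jM_i)a\>$. The Jacobi identity reads
\begin{equation}\label{eq:jacobi}
\sum_{\mathrm{cyc}}\Omega_{ij}(M_h^ta',a)=\sum_{\mathrm{cyc}}\Omega_{ij}(a',M_ha),
\end{equation}
where the sums run over the cyclic permutations of three distinct indices $i,j,h$.

\emph{Step 2: the mixed blocks of the commutators.} By \eqref{eq:table}, $\Omega_{ij}$ vanishes on $\pi'(V')\times\pi(V)$. It therefore induces a form $\alpha_{ij}$ on $F'\times V$ and a form $\beta_{ij}$ on $V'\times F$. At $a'=\pi'(v')$ and $a=\pi(v)$, identity \eqref{eq:jacobi} becomes
\begin{equation}\label{eq:mixed}
\sum_{\mathrm{cyc}}\alpha_{ij}(Q'_hv',v)=\sum_{\mathrm{cyc}}\beta_{ij}(v',Q_hv).
\end{equation}
Take $Q'_iv'=Q'_jv'=0$ and $Q'_hv'$ arbitrary. We see that $\alpha_{ij}(\cdot,v)=0$ whenever $Q_iv=Q_jv=Q_hv=0$. Let $g$ be a fourth index. Every element of $\ker Q_i\cap\ker Q_j$ is the sum of two elements of this space, one killed by $Q_h$ and the other by $Q_g$. Hence $\alpha_{ij}(\cdot,v)$ depends only on $(Q_iv,Q_jv)$. The same argument applies to $\beta_{ij}$. So there are unique forms $X_i^j,Y_i^j$ on $F'\times F$, for $i\ne j$, with
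\begin{align*}
\alpha_{ij}(\kappa',v)&=X_i^j(\kappa',Q_jv)-X_j^i(\kappa',Q_iv),\\
\beta_{ij}(v',\kappa)&=Y_j^i(Q'_iv',\kappa)-Y_i^j(Q'_jv',\kappa).
\end{align*}
Now take in \eqref{eq:mixed}
$$(Q_iv,Q_jv,Q_hv)=(0,\kappa,0),\qquad (Q'_iv',Q'_jv',Q'_hv')=(0,0,\kappa').$$
We get $X_i^j=Y_i^h$ for all distinct $i,j,h$. As there are at least four indices, all the forms $X_i^j$ and $Y_i^j$ with a given $i$ are equal to one form $X_i$. Replace $M_i$ by $M_i-X_i$. This subtracts from $\alpha_{ij}$ and $\beta_{ij}$ exactly the two expressions above. So we may assume that $\alpha_{ij}=\beta_{ij}=0$.

\emph{Step 3: the last block.} Now $\Omega_{ij}$ is a form on $F'\times F$. At $a=\pi(v)$, identity \eqref{eq:jacobi} gives $\sum_{\mathrm{cyc}}\Omega_{ij}(a',Q_hv)=0$. Taking $Q_iv=Q_jv=0$ and $Q_hv$ arbitrary gives $\Omega_{ij}=0$. Thus the $M_i$ define a completion.

Every completion solves the equations in step 4 of the algorithm. Two solutions differ by forms $X_i$ on $F'\times F$ with $X_i(\cdot,Q_jv)=X_j(\cdot,Q_iv)$. Taking $Q_iv=0$ and $Q_jv$ arbitrary gives $X_i=0$.
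\end{proof}

As a first consequence, flatness can be replaced by the condition on the type.

\begin{theorem}\label{th:type}
Let $V,V'$ be connected to $1$, and let $\Lambda$ be a linear form on $V'^+V^+$ of type at least $4$. Then $\Lambda$ has a unique extension $\tilde\Lambda\in R^*$ whose rank is $\rank H_\Lambda^{V'^+,V^+}$.
\end{theorem}
\begin{proof}
Apply Propositions \ref{prop:type} and \ref{prop:real}(2) to the canonical table. We get an extension of rank at most $r+k$, and no extension has smaller rank. If $\tilde\Lambda$ is any extension of rank $r+k$, then $V^+$ and $V'^+$ both map onto $\Ac_{\tilde\Lambda}$. So the multiplication operators of $\Ac_{\tilde\Lambda}$ form the unique completion of the canonical table, and they determine $\tilde\Lambda$ by \eqref{eq:ext}.
\end{proof}

We now drop the condition on the type.

\begin{theorem}\label{th:main}
Let $V,V'\subset R$ be finite dimensional, and let $\Lambda$ be any linear form on $V'^+V^+$, with
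$$\rank H_\Lambda^{V',V}=r,\qquad\rank H_\Lambda^{V'^+,V^+}=r+k.$$
Then $\Lambda$ has a realization of size at most $r+k$ along a subspace $L\subset E$ of codimension at most $k(2k+1)$.
\end{theorem}
\begin{proof}
We follow Algorithm \ref{algo}. Suppose that the current table represents $\Lambda$ along $L$ and has dimension $r+j$. Since $\pi(V)$ and $\pi'(V')$ have dimension at least $r$, we have $\dim F,\dim F'\le j$. If the type is at least $4$, which is the case for $j=0$, Proposition \ref{prop:type} applies.

Otherwise we may assume that the first map \eqref{eq:type}, with $t=4$, is never onto. Its transposes
$$(F^*)^4\to V^*,\qquad(\varphi_1,\ldots,\varphi_4)\mapsto\sum_i\varphi_iQ_{z_i},$$
form a vector space of maps as $(z_1,\ldots,z_4)$ runs over $L^4$, and none is injective. Let $f$ be one of maximal rank. Let $\varphi=\varphi_i$ be a nonzero component of a vector in $\ker f$. Apply Lemma \ref{lem:reg}(1) to the map given by $z$ in position $i$ and $0$ elsewhere. It shows that $\varphi Q_z\in\im f$ for every $z\in L$. Therefore
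$$L_1=\{z\in L:\varphi Q_z=0\}$$
has codimension at most $\rank f\le4j-1$ in $L$.

The hyperplane $A_1=\ker\varphi\subset A$ contains $\pi(V^{L_1})$. Composing $\pi'$ with the restriction $A^*\to A_1^*$, we obtain a table along $L_1$ which represents $\Lambda$ and has dimension $r+j-1$. The algorithm thus stops after at most $k$ rounds. The total codimension is at most $\sum_{j=1}^k(4j-1)=k(2k+1)$.
\end{proof}

For $k=0$ we have $L=E$, and Proposition \ref{prop:real} turns the realization into the extension of \cite[Th.~3.3]{BBCM}. For tensors, any filling of the unknown moments now gives a conclusion, whether it is flat or not.

\begin{corollary}\label{cor:tensor}
Let $T$ be a partially symmetric tensor of multidegree $\delta$. Let $V=R_\alpha$ and $V'=R_\beta$, where $\sum_j\max(0,\delta_j-\alpha_j-\beta_j)\le2$. Let $\Lambda$ be any extension of $T^*$ to $V'^+V^+$, with ranks $r$ and $r+k$ as above. Then the restriction of $T$ to suitable subspaces $L_j\subset E_j$, each of codimension at most $k(2k+1)$, has cactus rank at most $r+k$.
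\end{corollary}
\begin{proof}
Take $L$ from Theorem \ref{th:main}, and put $L_j=L\cap E_j$ and $L_0=\bigoplus_jL_j$. The realization restricts to $L_0$. The spaces $W=R_\alpha\cap\kk[L_0]$ and $W'=R_\beta\cap\kk[L_0]$ are connected to $1$ in $\kk[L_0]$, and $W'^{L_0}W^{L_0}$ contains $R_\delta\cap\kk[L_0]$. We conclude by Proposition \ref{prop:real}(2).
\end{proof}

For symmetric tensors the loss is much smaller, provided that the dehomogenization is chosen generically. Let $S=\kk[x_0,\ldots,x_n]$, and view a symmetric tensor of order $d$ as a form $\Lambda\in S_d^*$. Its apolar algebra is $\Ac=\bigoplus_{j\le d}\Ac_j$, where
$$\Ac_j=S_j/\{g\in S_j:\Lambda(gS_{d-j})=0\}.$$
Thus $\dim\Ac_j$ is the rank of the $j$-th catalecticant matrix. For $L\subset S_1$, let $\Lambda_L$ be the restriction of $\Lambda$ to $\Sym^dL$.

\begin{theorem}\label{th:sym}
Let $\Lambda\in S_d^*$ and $2\le a\le d/2$. Put
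$$\rho=\dim\Ac_a,\qquad c=\min_{\ell\in S_1}\dim\Ac_a/\ell\Ac_{a-1}.$$
Then there is a subspace $L\subset S_1$ of codimension at most $c$ such that $\Lambda_L$ has cactus rank at most $\rho$.
\end{theorem}
\begin{proof}
We construct operators on a subquotient of $\Ac_a$. They need not commute, but their commutators are central and kill the unit, which will be enough. All products are taken in $\Ac$.

\emph{Step 1: the subspace $L$.} Let $P=S_1\oplus\Ac_{a-1}$. We write its elements as $p=(x,u)$ and $p'=(x',u')$. The maps
$$f_p:P\to\Ac_a,\qquad f_p(p')=xu'+x'u,$$
form a vector space. Choose a general $(\ell,v)\in P$, so that $f=f_{(\ell,v)}$ has maximal rank and $\ell\Ac_{a-1}$ has codimension $c$ in $\Ac_a$. Put
$$U=\im f=vS_1+\ell\Ac_{a-1},\qquad L=\{z\in S_1:zv\in\ell\Ac_{a-1}\}.$$
Then $L$ contains $\ell$ and has codimension at most $c$. Choose $v_z\in\Ac_{a-1}$, linear in $z\in L$, with
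\begin{equation}\label{eq:vz}
zv=\ell v_z,\qquad v_\ell=v.
\end{equation}
Define
$$m_z(p)=xv_z+zu,\qquad\tau(p,p')=xu'-x'u=f_{(x,-u)}(p').$$
The vector $\kappa=(z,-v_z)$ lies in $\ker f$, and $\tau(p,\kappa)=-m_z(p)$. By Lemma \ref{lem:reg}(1), we can write $m_z(p)=f(p^z)$ for some $p^z\in P$. Lemma \ref{lem:reg}(2) then gives $\tau(p,p'^z)+\tau(p',p^z)\in U$. Since $\tau$ is alternating,
\begin{equation}\label{eq:second}
\tau(p^z,p')\equiv\tau(p,p'^z)\pmod U .
\end{equation}

\emph{Step 2: the operators.} By \eqref{eq:vz},
$$m_z(p)f(p')=xx'vv_z+(xu'+x'u)zv+z\ell uu',$$
which is symmetric in $p,p'$. Hence
\begin{equation}\label{eq:adj}
m_z(p)f(p')=f(p)m_z(p')\quad\text{in }\Ac_{2a}.
\end{equation}
Let $U_0=\{y\in U:yU=0\}$ and $\bar U=U/U_0$. The product induces a nondegenerate symmetric pairing $\bar U\times\bar U\to\Ac_{2a}$. If $f(p)\in U_0$, then $m_z(p)\in U_0$ by \eqref{eq:adj}, because $m_z(p')\in U$. So the rule $M_zf(p)=m_z(p)$ defines an operator on $\bar U$. It is self-adjoint, linear in $z$, and $M_\ell$ is the identity.

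\emph{Step 3: the commutators.} Fix $z,w\in L$. Put $\Omega=M_wM_z-M_zM_w$ and $\omega=wv_z-zv_w\in\Ac_a$. Self-adjointness and a direct expansion give
\begin{equation}\label{eq:omega}
(\Omega f(p))\,f(p')=m_z(p)m_w(p')-m_w(p)m_z(p')=\omega\,\tau(p,p').
\end{equation}
By \eqref{eq:vz}, we have $\omega\ell=wzv-zwv=0$ and $\omega v=\ell v_wv_z-\ell v_zv_w=0$. Thus $\omega U=0$. For $t\in L$, equations \eqref{eq:second} and \eqref{eq:omega} now give
$$(\Omega M_tf(p))\,f(p')=\omega\,\tau(p^t,p')=\omega\,\tau(p,p'^t)=(\Omega f(p))\,(M_tf(p')).$$
As $M_t$ is self-adjoint, this says that $\Omega M_t=M_t\Omega$.

Let $o\in\bar U$ be the class of $\ell^a=f(0,\ell^{a-1})$. Since $a\ge2$, the element $\tau((0,\ell^{a-1}),p')=-x'\ell^{a-1}$ lies in $\ell\Ac_{a-1}\subset U$. So $\Omega o=0$ by \eqref{eq:omega}. It follows that every commutator vanishes on the smallest subspace $\Oc\subset\bar U$ which contains $o$ and is stable under all the $M_t$. The operators commute on $\Oc$, and $\dim\Oc\le\rho$.

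\emph{Step 4: the extension.} Define a form on $\Sym(L)/(\ell-1)$ by
$$\tilde\Lambda(g)=\Lambda\big(\ell^{d-2a}\cdot(g(M)o)\cdot o\big).$$
Its rank is at most $\dim\Oc$. Let $z_1,\ldots,z_d\in L$. Since $M_z(\ell u)=zu$, the vector $M_{z_1}\cdots M_{z_a}o$ is the class of $z_1\cdots z_a$. By self-adjointness,
$$z_1\cdots z_{2a}=(M_{z_1}\cdots M_{z_{2a}}o)\cdot o\quad\text{in }\Ac_{2a}.$$
Moreover $zf(p)=\ell\, m_z(p)$ by \eqref{eq:vz}, so $z\cdot y\cdot o=\ell\cdot(M_zy)\cdot o$ for $y\in\bar U$. Multiplying by $z_{2a+1},\ldots,z_d$ in turn, we get $\Lambda(z_1\cdots z_d)=\tilde\Lambda(z_1\cdots z_d)$. Thus $\tilde\Lambda$ extends the dehomogenization of $\Lambda_L$ at $\ell$.
\end{proof}

No unknown moment appears in Theorem \ref{th:sym}. To compare it with Theorem \ref{th:main}, set $x_0=1$ and let $V$, $V'$ be the polynomials of degree at most $a-1$ and $d-a-1$. Then $r+k=\rho$ and $r\le\dim x_0\Ac_{a-1}$, so that $c\le k$. In characteristic $0$, the theorem says that the polynomial $T$ associated with $\Lambda$ can be written
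$$T=T_0+l_1T_1+\cdots+l_cT_c,$$
where the $l_i$ are linear forms and $T_0$ has cactus rank at most $\rho$.

We do not know whether the loss in Corollary \ref{cor:tensor} can also be made linear in $k$ when there are several factors. Note also that these results bound the cactus rank. As in \cite{BBCM}, over an algebraically closed field the extension is a sum of evaluations exactly when its algebra is reduced, and this has to be tested separately.

\section{Examples and applications}

\subsection{The condition on the type}

We first give non-flat tensors to which Theorem \ref{th:type} applies. Split $\kk^{4k}$ into $k$ coordinate blocks $\kk^4$. Take the origin and five general points in each block, and let $\Lambda$ be a general combination of the $5k+1$ evaluations. Let $V=V'$ be the polynomials of degree at most $1$, so that $\Lambda$ is a quartic. Then $r=4k+1$ and the defect is $k$. The space $F$ is a sum of $k$ lines, one for each block. The corresponding component of $Q_zv$ is $\sum_i\varphi_iz(\zeta_i)v(\zeta_i)$, where $(\varphi_i)$ is the affine dependence among the six points $\zeta_i$ of the block. This form is nondegenerate on the four variables of the block, so the type is at least $4$.

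The next example shows that $4$ cannot be replaced by $3$.

\begin{proposition}
Suppose that $\kk$ has characteristic $0$. There are spaces $V,V'$ connected to $1$ and a form $\Lambda$ of type at least $3$, with $r=3$ and $k=1$, which has no extension of rank $4$.
\end{proposition}
\begin{proof}
Let $A$ be the quaternion algebra over $\kk$, identified with $A^*$ by declaring the basis $1,\mathbf i,\mathbf j,\mathbf k$ orthonormal. Take five variables $x_1,x_2,x_3,y_1,y_3$. Let $z\mapsto\bar z$ be the linear map which sends them to $\mathbf i,\mathbf j,\mathbf k,\mathbf i,\mathbf k$ and fixes $1$. Put $V=\<1,x_1,x_1x_3\>$, $V'=\<1,y_1,y_1y_3\>$ and
$$\pi(1)=\pi'(1)=\mathbf k,\qquad\pi(zv)=\bar z\,\pi(v),\qquad\pi'(zv')=\pi'(v')\,\bar z.$$
These rules are consistent, since each monomial of $V^+$ other than $1$ is in only one way a variable times a monomial of $V$, and likewise for $V'$. Both $V$ and $V'$ map onto the pure quaternions, and $\pi,\pi'$ are onto.

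For pure quaternions $u,u',z,w$ we have $\<u'z,u\>=\<u',zu\>$ and
$$\<u'z,wu\>=\<u',w\>\<u,z\>+\<u',z\>\<u,w\>-\<u',u\>\<z,w\>.$$
So \eqref{eq:table} holds. Let $b\in V$, $b'\in V'$ be monomials, and let $z,w$ be variables or $1$. The number $\<\pi'(zb'),\pi(wb)\>$ depends only on the monomial $zwbb'$. Indeed, $V$ and $V'$ involve different variables. Using \eqref{eq:table}, we can therefore absorb $z$ or $w$ into $b$ or $b'$ until these are the largest divisors of $zwbb'$ in $V$ and $V'$. Hence we have the canonical table of a form $\Lambda$ with $r=3$ and $k=1$. The choice $z_i=x_i$ shows that its type is at least $3$.

An extension of rank $4$ would complete this table. But $\pi(x_1)=-\mathbf j$ and $\pi(x_2)=\mathbf i$ lie in $\pi(V)$. So $M_{x_2}M_{x_1}\pi(1)=-\mathbf j^2=1$, whereas $M_{x_1}M_{x_2}\pi(1)=\mathbf i^2=-1$.
\end{proof}

\subsection{Number of discarded variables}

Theorem \ref{th:main} is optimal up to a constant factor. This holds in the exact setting of \cite{BBCM}, and even if the size $r+k$ is relaxed to $r$ plus any function of $k$.

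\begin{proposition}\label{prop:quad}
Let $k=4t$ with $t\ge2$, and let $N\ge1$. There are sets of monomials $B,B'$ connected to $1$, and a form $\Lambda$ of defect $k$ with $H_\Lambda^{B',B}$ invertible, with the following property. Every realization of $\Lambda$ along a subspace of codimension less than $k^2/16$ has size at least $r+N/2-k^2/8$.
\end{proposition}
\begin{proof}
Take variables $y,y',e_{ij},p_h,q_h$, with $0\le i,j<t$ and $1\le h\le N$. Let $\lambda$ be the form on $\kk[y,y',e]$ which is $1$ on the monomials $e_{ij}y^iy'^j$ and $0$ on the others. Let $\gamma$ be the form on $\kk[p,q]$ which is $1$ on the monomials $p_hq_h$ and $0$ on the others. Put $\Lambda=\lambda\otimes\gamma$, so that $\Ac_\Lambda=U\otimes\Ac_\gamma$ with $U=\Ac_\lambda$.

The algebra $\Ac_\gamma$ has the basis $1,p_h,q_h,\sigma=p_1q_1$. The algebra $U$ has the basis $\mathcal B=\{y^iy'^j,e_{ij}:0\le i,j<t\}$, in which $y^iy'^j$ and $e_{ij}$ are dual to each other. In $U$, we have $y^t=y'^t=0$ and $e_{ij}e_{i'j'}=0$. The elements $y$ and $y'$ lower the first and the second index of $e_{ij}$, and give $0$ if that index is $0$. Put
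$$C=\{y^i\}\cup\{e_{ij}:i\ge1\},\qquad C'=\{y'^j\}\cup\{e_{ij}:j\ge1\}.$$
These subsets of $\mathcal B$ have $t^2$ elements each, and they are orthogonal to each other. Let $D$ and $D'$ be the subsets of $\mathcal B$ dual to $C'$ and $C$ respectively. Define
$$B=C\cup\bigcup_hp_h\mathcal B\cup\sigma D,\qquad B'=C'\cup\bigcup_hq_h\mathcal B\cup\sigma D'.$$
Both sets are connected to $1$, and $H_\Lambda^{B',B}$ is a permutation matrix of size $r=2t^2+2Nt^2$.

Let $U_1\subset U$ be spanned by $C$ and its products with $y,y',e_{ij}$. It has the basis $y^i,y^iy',e_{ij}$, so its dimension is $t^2+2t$. Define $U_1'$ from $C'$ in the same way. In $\Ac_\Lambda$, the sets $B^+$ and $B'^+$ span
$$U_1\oplus\bigoplus_h\big(p_hU\oplus q_h\<C\>\big)\oplus\sigma U\quad\text{and}\quad U'_1\oplus\bigoplus_h\big(q_hU\oplus p_h\<C'\>\big)\oplus\sigma U.$$
As $C$ is orthogonal to $C'$, the pairing between these spaces has rank $2(t^2+2t)+2Nt^2=r+4t$. So the defect is $k$.

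Take a realization of size $r+\mu$ along a subspace $L$ of codimension less than $t^2$. Then $L$ contains a nonzero combination $e$ of the $e_{ij}$. Choose $u=y^i\in B$ and $u'=y'^j\in B'$ with $\lambda(euu')\ne0$. For $\xi\in\kk^N$, write $p_\xi=\sum\xi_hp_h$ and $q_\xi=\sum\xi_hq_h$. We have $\Lambda(q_\xi uB')=0$. So, when $q_\xi\in L$, the vector $\pi(q_\xi u)$ lies in the annihilator of $\pi'(B')$, which has dimension at most $\mu$. Therefore
$$\Xi=\{\xi:\ p_\xi,q_\xi\in L,\ \pi(q_\xi u)=0\}$$
has codimension at most $2t^2+\mu$ in $\kk^N$. Let $\xi,\eta\in\Xi$. Since the operators commute and $p_\eta u\in\<B\>$,
$$0=\<\pi'(u'),M_eM_{p_\eta}M_{q_\xi}\pi(u)\>=\<\pi'(q_\xi u'),\pi(ep_\eta u)\>=\lambda(euu')\sum_h\xi_h\eta_h.$$
Thus $\Xi$ is isotropic and $\dim\Xi\le N/2$. This gives $\mu\ge N/2-2t^2$.
\end{proof}

The bound of Theorem \ref{th:sym} cannot be lowered at all.

\begin{proposition}\label{prop:sharp}
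Let $c\ge1$, $2\le a\le d/2$ and $N>cd$. There is a form $\Lambda\in S_d^*$ with
$$\dim\Ac_a\le N+cd+2,\qquad\min_\ell\dim\Ac_a/\ell\Ac_{a-1}\le c,$$
such that $\Lambda_L$ has cactus rank at least $N+\sqrt{N/2}-8c$ for every $L\subset S_1$ of codimension less than $c$.
\end{proposition}
\begin{proof}
Choose distinct $t_1,\ldots,t_N\in\kk$, and let $t=(t_i)$ in the algebra $\prod_{i=1}^N\kk[\epsilon_i]/(\epsilon_i^3)$. Take variables $y_0,\ldots,y_c$, $u_1,\ldots,u_N$, $w_1,\ldots,w_N$, and map $S$ to this algebra by
$$y_j\mapsto t^j,\qquad u_i\mapsto\epsilon_i,\qquad w_i\mapsto\epsilon_i^2.$$
For $g\in S_d$, let $\Lambda(g)$ be the sum of the coefficients of the $\epsilon_i^2$ in the image of $g$.

For $j\ge1$, the image of $S_j$ is spanned by $1,t,\ldots,t^{cj}$ and all the $\epsilon_i,\epsilon_i^2$. Hence $y_0\Ac_{a-1}$ has codimension at most $c$ in $\Ac_a$. A combination of the $\epsilon_i^2$ vanishes in $\Ac_a$ if it is orthogonal to $1,\ldots,t^{c(d-a)}$. So
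$$\dim\Ac_a\le(ca+1)+N+(c(d-a)+1)=N+cd+2.$$

Let $L$ have codimension less than $c$. An extension of $\Lambda_L$ of least rank gives a commutative algebra $\Oc$ of that dimension, a form $\lambda\in\Oc^*$, and a linear map $\iota:L\to\Oc$ whose image contains a unit, with
$$\Lambda(z_1\cdots z_d)=\lambda(\iota z_1\cdots\iota z_d)\qquad(z_i\in L).$$
For $x\in S_1$, let $\bar x$ be the univariate polynomial whose coefficients are those of $y_0,\ldots,y_c$ in $x$. The polynomials $\bar x$ with $x\in L$ form a space of dimension at least $2$. Choose $\ell,x\in L$ with $\bar\ell,\bar x$ independent and $\iota\ell$ a unit. Dividing $\iota$ by this unit and adjusting $\lambda$, we may assume that $\iota\ell=1$. Put $\theta=\iota x$.

Let $G=\<u_i:\bar\ell(t_i)\ne0\>$, so that $\dim G\ge N-c$. The form $b(u,u')=\Lambda(\ell^{d-2}uu')$ is nondegenerate on $G$. Let $\Theta$ be the operator on $G$ which multiplies $u_i$ by $\bar x(t_i)/\bar\ell(t_i)$. Each of its eigenvalues has multiplicity at most $c$. For $u,u',u''\in G$,
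\begin{equation}\label{eq:G}
\Lambda(\ell^{d-3}xuu')=b(\Theta u,u'),\qquad\Lambda(\ell^{d-3}uu'u'')=0.
\end{equation}
Let $G_0$ be a complement of the radical of $b$ in $G\cap L$. It has codimension at most $2c$ in $G$, and $b$ is nondegenerate on it. So $\iota$ is injective on $G_0$, and we identify $G_0$ with its image. Then $\Oc=G_0\oplus G_0^\perp$ for the form $(g,g')\mapsto\lambda(gg')$. Put $e=\dim G_0^\perp$.

For $u\in G_0$, \eqref{eq:G} gives $uG_0\subset G_0^\perp$, and hence $\dim u\Oc\le2e$. Let $\chi$ be the monic polynomial of least degree with $\chi(\theta)G_0=0$. As $\kk$ is infinite, some $u\in G_0$ is killed by no proper divisor of $\chi$. Thus $\deg\chi=\dim\kk[\theta]u\le2e$.

The space $G_1=\{u\in G_0:\theta u\in G_0,\ \Theta u\in G_0\}$ has codimension at most $e+4c$ in $G$. On it $\theta u=\Theta u$, by \eqref{eq:G}. The vectors $u\in G$ with $\Theta^iu\in G_1$ for $0\le i\le2e$ form a subspace of codimension at most $(2e+1)(e+4c)$, and they satisfy $\chi(\Theta)u=\chi(\theta)u=0$. On the other hand, $\dim\ker\chi(\Theta)\le2ec$. Therefore
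$$N\le c+(2e+1)(e+4c)+2ec=(2e+1)(e+5c)\le2(e+5c)^2.$$
So $e\ge\sqrt{N/2}-5c$, and $\dim\Oc\ge N-3c+e$ gives the claim.
\end{proof}

\subsection{Positive moment matrices}

Let $\kk=\RR$. We call a linear form \emph{positive} if it is nonnegative on squares. If $\Lambda$ is positive and $d=2a$ in Theorem \ref{th:sym}, the operators in its proof are symmetric for the scalar product $\Lambda(yy')$. They can be diagonalized simultaneously on $\Oc$. So $\Lambda_L$ is a positive combination of at most $\rho$ evaluations at real points.

Positivity also gives a conclusion in which all the variables are kept. For $k=0$, the following is the theorem of Curto and Fialkow \cite{CF} on representing measures.

\begin{theorem}\label{th:pos}
Let $\Lambda$ be a positive form on the real polynomials of degree at most $2m$. Suppose that its moment matrices of orders $m-1$ and $m$ have ranks $r$ and $r+k$, and put $s=k(2k+1)$. Then
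$$\Lambda=\sum_{i=1}^t\gamma_i\un_{\zeta_i}+\Lambda_0,\qquad\gamma_i>0,\quad\zeta_i\in\RR^n,$$
where $\Lambda_0$ is positive and its moment matrix of order $m$ has rank
$$r+k-t\le k+k\binom s2\binom{s+m}m.$$
If $\Lambda$ has type at least $4$, then $\Lambda_0=0$.
\end{theorem}
\begin{proof}
Let $V=V'$ be the polynomials of degree at most $m-1$. In the canonical table, $A$ is a Euclidean space, $\pi'=\pi$ and $\dim\pi(V)=r$. Algorithm \ref{algo} preserves this symmetry. It yields a subspace $L$ of codimension at most $s$, and a subspace $A_1\subset A$ containing $\pi(V^L)$, such that $(A_1,\pi,\pi)$ has type at least $4$. Let $P$ be the orthogonal projection onto $A_1$.

Let $y_1,y_2,\ldots$ be a basis of a complement of $L$ in $E$. For each $i$, the triple $(A_1,P\pi,P\pi)$ is a table along $L+\RR y_i$. Indeed, the difference of the two sides of \eqref{eq:table} is alternating in $(z,w)$, and it vanishes for $z\in\RR\oplus L$. This table has type at least $4$, so it has a unique completion. By uniqueness, its operators are symmetric, and those indexed by $L$ do not depend on $i$. We obtain symmetric operators $M_x$ on $A_1$, linear in $x\in E$, such that $M_z$ commutes with $M_x$ whenever $z\in L$. They satisfy
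\begin{equation}\label{eq:words}
P\pi(z_1\cdots z_j)=M_{z_1}\cdots M_{z_j}\pi(1)\qquad(j\le m,\ z_1,\ldots,z_j\in E).
\end{equation}

Decompose $A_1$ into the joint eigenspaces of the $M_z$, $z\in L$. These are orthogonal and stable under every $M_x$. By \eqref{eq:words}, each is spanned by the projections of the vectors $\pi(y^\alpha)$ with $|\alpha|\le m$. So each has dimension at most $\binom{s+m}m$.

Let $\Omega=M_{y_i}M_{y_j}-M_{y_j}M_{y_i}$ and $P'=1-P$. For $v,v'\in V$, condition \eqref{eq:table} in the canonical table gives
$$\<\pi(v'),\Omega\pi(v)\>=\<P'\pi(y_jv'),P'\pi(y_iv)\>-\<P'\pi(y_iv'),P'\pi(y_jv)\>.$$
This form has rank at most $2(r+k-\dim A_1)$. Since $\pi(V)$ has codimension $\dim A_1-r$ in $A_1$, we get $\rank\Omega\le2k$. Being skew-symmetric, $\Omega$ is nonzero on at most $k$ of the eigenspaces.

Let $A_2$ be the sum of the eigenspaces on which all these commutators vanish. Its orthogonal complement in $A$ has dimension at most $k+k\binom s2\binom{s+m}m$. On $A_2$ all the $M_x$ commute. Let $f_1,\ldots,f_t$ be an orthonormal basis of common eigenvectors, with $M_xf_i=x(\zeta_i)f_i$. By \eqref{eq:words},
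$$\<f_i,\pi(p)\>=p(\zeta_i)\<f_i,\pi(1)\>\qquad(\deg p\le m).$$
As $\pi$ is onto, $\gamma_i=\<f_i,\pi(1)\>^2$ is positive. Let $\pi_0(p)$ be the component of $\pi(p)$ in $A_2^\perp$. Then
$$\Lambda(pq)=\sum_i\gamma_i\,p(\zeta_i)q(\zeta_i)+\<\pi_0(p),\pi_0(q)\>.$$
So $\Lambda_0=\Lambda-\sum\gamma_i\un_{\zeta_i}$ is positive, and its moment matrix has rank $\dim A_2^\perp=r+k-t$. If $\Lambda$ has type at least $4$, then $L=E$ and $A_2=A$.
\end{proof}

\end{document}
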